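\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newcommand{\U}{\mathcal U}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sig}{\mathsf{Sig}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\tStr}{\mathsf{tStr}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Fan}{\mathsf{Fanout}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\df}{:\equiv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Univalence Principle with Truncated Splittings}
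\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Univalence Principle of Ahrens, North, Shulman and Tsementzis identifies two
univalent structures when some morphism between them is essentially surjective at
every sort, with specified preimages. We determine, for every height $n$ and every
rank $r$, how much of this splitting is needed. For arbitrary functorial signatures
it can be truncated at level $n-r-3$. For diagram signatures whose sorts have
finitely many dependencies, it can be truncated at level $\lfloor n/2\rfloor-2$ in
rank $0$, and, for essentially injective morphisms, at level
$\lfloor (n-r)/2\rfloor-2$ in every rank. In particular, for such signatures a
$k$-connected morphism between univalent structures of height at most $2k+5$ is
invertible. All of these bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction}

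\subsection{Between strong and weak equivalences}

How much must we know about a morphism of structures in order to identify its source
with its target? Ahrens, North, Shulman and Tsementzis \cite{ANST} give a very
general answer. Their signatures have a finite height $n$, with sorts arranged in
ranks $0,\dots,n-1$ and depending on sorts of lower rank. Two elements of a structure
have a type $a\asymp b$ of \emph{indiscernibilities}, and the structure is
\emph{univalent} if this type agrees with $a=b$. Their Univalence Principle
\cite[Theorem 17.11]{ANST} says that
\[ (M=N)\simeq(M\simeq N) \]
for univalent $M$ and $N$. An element of the right-hand side is a morphism each of
whose components $\phi:A\to B$ carries a splitting
$\prod_{y:B}\sum_{x:A}(\phi x\asymp y)$.

For univalent categories the splitting is unnecessary: it is enough that preimages
merely exist \cite[Lemma 6.8]{AKS}. The authors of \cite{ANST} ask whether this is so
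in general. Mere existence and specified existence are the two ends, $k=-1$ and
$k=\infty$, of the scale
\begin{equation}\label{eq:ksplit}
 \prod_{y:B}\Big\Vert\sum_{x:A}(\phi x\asymp y)\Big\Vert_k .
\end{equation}
We find the exact point of this scale at which the principle begins to hold. Call a
diagram signature \emph{finitary} if each sort has finitely many dependencies, as in
Makkai's FOLDS \cite{Mak}. For finitary signatures, and morphisms that do not merge
discernible elements, the answer is:
\begin{quote}\it
Only half of the dimensions need to be split.
\end{quote}
The following table gives the least admissible $k$ in each rank, with entries below
$-1$ read as $-1$. Its last column gives the admissible heights when one value of $k$
is used in all ranks.
\[
\begin{array}{ll|cc|c}
\text{signatures}&\text{morphisms}&\text{rank }0&\text{rank }r>0&\text{constant }k\\ \hline
\text{functorial}&\text{all}&n-3&n-r-3&n\le k+3\\
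\text{finitary}&\text{all}&\lfloor n/2\rfloor-2&n-r-3&n\le k+4\\
\text{finitary}&\text{ess.\ injective}&\lfloor n/2\rfloor-2&\lfloor (n-r)/2\rfloor-2&n\le 2k+5
\end{array}
\]
Sorts of rank $r$ in a univalent structure are $(n-r-2)$-types, so the theorem of
\cite{ANST} amounts to the value $n-r-2$ in every rank. The first row strengthens it
in its full generality, and the other rows gain an amount that grows with the height.
The last row also gives a principle whose only hypothesis is connectivity
(Corollary~\ref{cor:connected}).

\subsection{Why half?}

Here is the idea, informally. In a univalent structure, a homotopy class of degree
$p$ in a sort is detected by its effect on the contexts in which elements of that sort
can occur. Suppose that $f:M\to N$ is invertible above rank $0$ but misses some such
class. Since $M$ is univalent, it already contains every class that its own contexts
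can detect. So some class of $N$ is detected only by contexts that $f$ also misses.
If $f$ is $k$-connected, both kinds of defect begin in degree $k+2$. They must pair
nontrivially in an $(n-2)$-type of structures, which forces $2(k+2)\le n-2$. In the
extreme case we realize this pairing by a cup product.

\subsection{Limitations and comparison to other work}

The closest earlier work is \cite{ANST}, whose definitions we use unchanged. We also
borrow two devices from its proof: induction relative to a morphism of signatures,
and reflection of indiscernibilities, of which our Lemma~\ref{lem:natural} is a
refinement. An earlier principle of Tsementzis \cite{Tse} treats FOLDS signatures of
height $3$, using Makkai's spans and a syntactic notion of saturation; see
Remark~\ref{rem:span}. Our examples iterate the construction of Chu spaces
\cite{Barr,Pratt}. Inside them we build Eilenberg--Mac\,Lane spaces by a variant of
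the delooping by torsors and banded types in \cite{BCFR}.

The positive results are constructive. The counterexamples are built in the
simplicial set model and use classical algebraic topology. They show that better
bounds cannot be proved, but we do not claim to refute those bounds inside type
theory. Optimality refers to the class of all signatures of a given kind and height;
a particular theory may behave better. As in \cite{ANST}, all heights are finite.

\subsection{Structure of this work}

Section~\ref{sec:review} reviews the setting. Part~1 states the results. Part~2
gives the examples that prove optimality. Part~3 proves the positive results, and
does not depend on Part~2.

\section{Review of signatures, structures, and univalence}\label{sec:review}

\subsection{Connected and truncated maps}

We work in the two-level type theory of \cite[Chapter 2]{ANST}, with the truncations
$\Vert-\Vert_k$ of \cite[Chapter 7]{HoTT}, and put $\Vert A\Vert_\infty\df A$. We write
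$\equiv$ for strict equality and $=$ for identification. A \emph{sharp} exotype has a
fibrant replacement with the same families of types and the same sections of these;
the replacement commutes with $\Sigma$ and supplies the identification types
\cite[\S2.8]{ANST}. We treat sharp exotypes as types in this way.

A map is \emph{$c$-connected} if its fibers have contractible $c$-truncation, and
\emph{$t$-truncated} if its fibers are $t$-types. Thus $(-1)$-connected means
surjective, and $(-1)$-truncated means being an embedding. We use the following
standard facts \cite[Chapter 7 and Lemma 8.6.1]{HoTT}.
\begin{enumerate}
\item[(F1)] The $c$-connected maps are closed under composition, base change, finite
sums, finite products, and passage from fiberwise maps to total maps. They include
$A\to\Vert A\Vert_c$. For $c\ge-1$, they induce $(c-1)$-connected maps on
identification types.
\item[(F2)] The $t$-truncated maps are closed under composition, base change, and
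passage to total maps. If both horizontal maps of a commutative square are
$t$-truncated, so are the induced maps between fibers of the vertical maps.
\item[(F3)] If $c,t\ge-2$, the map $A\to B$ is $c$-connected, and $V$ is a
$(c+t+2)$-type, then restriction $(B\to V)\to(A\to V)$ is $t$-truncated.
\end{enumerate}

\subsection{Signatures and structures}

We recall the definitions of \cite[Chapters 14 and 15]{ANST}. The exo-category
$\Sig(0)$ is trivial. A \emph{functorial signature} $\L:\Sig(n+1)$ is a sharp exotype
$\L_\bot$ with an exo-functor $X\mapsto\L'_X$ from families $X:\L_\bot\to\U$ to
$\Sig(n)$. A morphism $\alpha:\L\to\M$ is a function $\L_\bot\to\M_\bot$, also written
$\alpha$, with exo-natural morphisms $\alpha'_Y:\L'_{Y\alpha}\to\M'_Y$. For a map of
families $u:X\to Y\alpha$ we put
\[ \alpha'_u\df\alpha'_Y\circ\L'_u:\L'_X\to\M'_Y . \]
By naturality, this is strictly functorial in the pair $(\alpha,u)$.

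In height $0$ there is one structure and one morphism of structures. In positive
height, a structure $M:\Str(\L)$ is a family $M_\bot:\L_\bot\to\U$ with a structure
$M':\Str(\L'_{M_\bot})$. Pullback is given by
$\alpha^*N\df(N_\bot\alpha,(\alpha'_{N_\bot})^*N')$, and is strictly functorial. A
morphism $f:M\to N$ consists of $f_\bot:M_\bot\to N_\bot$ and
$f':M'\to(\L'_{f_\bot})^*N'$.

More generally, consider $f:M\to\alpha^*N$. Its \emph{components of rank $0$} are the
maps $f_\bot(K):M_\bot(K)\to N_\bot(\alpha K)$. Its \emph{components of rank $r+1$} are
the components of rank $r$ of $f':M'\to(\alpha'_{f_\bot})^*N'$. It is a
\emph{levelwise equivalence} if all its components are equivalences. This is a
proposition, and
\begin{equation}\label{eq:levelwise}
 (M=N)\simeq\{\text{levelwise equivalences }M\to N\}
\end{equation}
by the canonical map, for all structures $M,N$ \cite[Proposition 15.8]{ANST}.

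A \emph{diagram signature} is an inverse exo-category $\L$ with sharp exotypes $\L(r)$
of sorts of rank $r$, and cofibrant \emph{fanouts}
$\Fan_s(K)\df\sum_{L:\L(s)}\hom(K,L)$ for $s$ below the rank of $K$. A morphism of
diagram signatures is a rank-preserving exo-functor inducing isomorphisms on fanouts.
Diagram signatures and their morphisms give functorial ones
\cite[Theorem 14.17]{ANST}. Here $\L_\bot\df\L(0)$, and $\L'_X$ is a diagram signature
with
\begin{equation}\label{eq:derivative}
 \L'_X(r)\df\sum_{K:\L(r+1)}\ \prod_{(L,g):\Fan_0(K)}X(L),
\end{equation}
whose fanouts are those of $\L$ in positive ranks. Each $\alpha'_u$ is then again a
morphism of diagram signatures.

\begin{definition}
A signature is \textbf{finitary} if it is a diagram signature each of whose fanouts
is sharp, with fibrant replacement merely equivalent to a standard finite type.
\end{definition}

Derivatives of finitary signatures are finitary. The sorts of a finitary signature
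need not be finite in number, nor form a set.

\subsection{Indiscernibility}

Call a structure $M$ of height $n>0$ \emph{truncated} if each $M_\bot(K)$ is an
$(n-2)$-type and $M'$ is truncated; in height $0$ there is no condition. Truncated
structures are stable under pullback. They form a subtype $\tStr(\L)$ of $\Str(\L)$,
which is an $(n-1)$-type by induction, since the $(n-2)$-types form an $(n-1)$-type.

Let $K:\L_\bot$ and $[K](L)\df(L=K)$. The family $M_\bot+[K]$ has one new element of
sort $K$, called the \emph{joker}. Let $\iota:M_\bot\to M_\bot+[K]$ be the inclusion.
Each $a:M_\bot(K)$ gives a strict retraction $\langle1,\hat a\rangle$ of $\iota$ that
sends the joker to $a$. For $M'$ truncated, define
\begin{gather*}
 \Ext_K(M)\df\sum_{S:\tStr(\L'_{M_\bot+[K]})}\big((\L'_\iota)^*S=M'\big),\\
 \partial:M_\bot(K)\to\Ext_K(M),\qquad
 \partial a\df\big((\L'_{\langle1,\hat a\rangle})^*M',\ \refl\big).
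\end{gather*}
An \emph{indiscernibility} $a\asymp b$ is an identification between the first
components of $\partial a$ and $\partial b$ whose restriction to $M'$ is identified
with $\refl$ \cite[Definition 16.3]{ANST}. By the description of identifications in a
fiber, $(a\asymp b)\simeq(\partial a=\partial b)$, compatibly with reflexivity. Hence
$M$ is \emph{univalent at $K$}, meaning that $(a=b)\to(a\asymp b)$ is always an
equivalence, exactly when $\partial$ is an embedding.

The structure $M$ is \emph{univalent} if it is univalent at every $K$ and $M'$ is
univalent. Univalent structures are truncated \cite[Theorem 16.10]{ANST}. Using $\Str$
in place of $\tStr$ would only add components to $\Ext_K(M)$, so we may do this when
checking univalence.

\part{Statement of the results}

\section{Truncated equivalences and the univalence principle}

The codomain of a component of $f:M\to N$ is one of the types of $N$, or of an
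iterated derivative of $N$. As in \cite[Definition 17.7]{ANST}, indiscernibilities in
the codomain are computed there.

\begin{definition}
A \textbf{profile} of height $n$ is a list $\mathbf k=(k_0,\dots,k_{n-1})$ with entries
in $\{-1,0,1,\dots,\infty\}$. A \textbf{$\mathbf k$-equivalence} is a morphism
$f:M\to N$ together with an element of \eqref{eq:ksplit}, for $k=k_r$, for each
component $\phi:A\to B$ of rank $r$. We write $M\simeq_{\mathbf k}N$ for the type of
these.

A component is \textbf{essentially injective} if $\phi x\asymp\phi y$ implies
$\Vert x\asymp y\Vert_{-1}$. We write $M\simeq^{\mathrm{inj}}_{\mathbf k}N$ for the
subtype of $\mathbf k$-equivalences whose components of rank at most $n-4$ are
essentially injective.
\end{definition}

The constant profiles $\infty$ and $-1$ give the equivalences and the weak
equivalences of \cite{ANST}.

\begin{theorem}[Truncated univalence principle; to be proved in
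Section~\ref{sec:proof}]\label{thm:main}
Let $M$ and $N$ be univalent structures for a functorial signature $\L$ of height $n$,
and let $\mathbf k$ be a profile.
\begin{enumerate}
\item[(a)] If $k_r\ge n-r-3$ for all $r$, then the canonical map
$(M=N)\to(M\simeq_{\mathbf k}N)$ is an equivalence.
\item[(b)] The same holds if $\L$ is finitary, $k_0\ge\lfloor n/2\rfloor-2$, and
$k_r\ge n-r-3$ for all $r>0$.
\item[(c)] If $\L$ is finitary and $k_r\ge\lfloor(n-r)/2\rfloor-2$ for all $r$, then
the canonical map $(M=N)\to(M\simeq^{\mathrm{inj}}_{\mathbf k}N)$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality; to be proved in Section~\ref{sec:counter}]\label{thm:sharp}
Fix $n$ and a part of Theorem~\ref{thm:main}. If $\mathbf k$ violates any one of the
inequalities in that part, then its conclusion fails in the simplicial set model, for
some univalent structures over a diagram signature of height $n$. For \textup{(b)} and
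\textup{(c)} the signature can be taken finite. For \textup{(a)} the failure persists
with $\simeq^{\mathrm{inj}}_{\mathbf k}$ in place of $\simeq_{\mathbf k}$.
\end{theorem}

These two theorems give the table in the introduction. At the end $k=-1$ of the
scale, they say that weak equivalences suffice exactly up to height $2$ for functorial
signatures, and exactly up to height $3$ for finitary ones. From now on we write
\[ \kappa(d)\df\max\big(-1,\lfloor d/2\rfloor-2\big). \]

\begin{corollary}\label{cor:connected}
A morphism between univalent structures for a finitary signature of height $n$ is a
levelwise equivalence if and only if, for each $r$, its components of rank $r$ are
$\kappa(n-r)$-connected.
\end{corollary}

\begin{proof}
For a $k$-connected component the type \eqref{eq:ksplit} is contractible. If $k\ge0$,
such a component is also essentially injective, and $\kappa(n-r)\ge0$ for $r\le n-4$.
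Now apply Theorem~\ref{thm:main}(c). The converse is clear.
\end{proof}

For example, up to height $5$, a weak equivalence of such structures is invertible as
soon as it is also surjective on identifications.

\part{Examples}

In this part we work in the simplicial set model \cite{KL}, \cite[\S2.5]{2LTT}. Types
are spaces, and an embedding is an equivalence onto a union of components.

\section{Iterated Chu spaces}

We specify a finite signature by listing each sort with the variables on which it
depends; these variables are the nonidentity arrows out of the sort. If $b$ is an
assignment to the variables of a sort $K$, the joker at $K(b)$ adds the summand $b'=b$
to each $K(b')$. In all our examples, the instances of higher sorts split as a disjoint
union of those that mention the joker and those that do not. On the latter an
extension is prescribed by $M$. Thus $\Ext$ is the space of interpretations of the
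instances that mention the joker, and $\partial a$ interprets them by substituting $a$;
compare \cite[Chapter 5]{ANST}.

\begin{definition}
For $m\ge1$, the finite signature $\C_m$ of height $m+1$ has the sorts
\[
\begin{array}{ll}
T,\quad E(t,t') & \text{of ranks $0$ and $1$},\\
X_i(x_0,y_0,\dots,x_{i-1},y_{i-1}),\quad Y_i(x_0,y_0,\dots,x_{i-1},y_{i-1})
 & \text{of rank $i$, for $0\le i<m$},\\
P(x_0,y_0,\dots,x_{m-1},y_{m-1},t) & \text{of rank $m$},
\end{array}
\]
where $t,t'$ have sort $T$, and $x_j,y_j$ have sorts $X_j,Y_j$ over the preceding
variables.
\end{definition}

Up to equivalence, a $\C_m$-structure is a triple $(T,E,C)$ with $C:V_m(T)$, where
\[ V_0(T)\df(T\to\U),\qquad V_{i+1}(T)\df\sum_{X,Y:\U}\big(X\times Y\to V_i(T)\big). \]
So an element of $V_{i+1}(T)$ is a Chu space with values in $V_i(T)$. Adapting the
terminology of \cite{Pratt}, call an element of $V_0(T)$ \emph{biextensional} if it is
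a subset of $T$. Call $(X,Y,e):V_{i+1}(T)$ \emph{biextensional} if all values of $e$
are, and both transposes
\[ X\to(Y\to V_i(T)),\qquad Y\to(X\to V_i(T)) \]
are embeddings.

\begin{lemma}\label{lem:chu}
If $T$ is a set, $E$ is its equality, and $C$ is biextensional, then $(T,E,C)$ is
univalent. Univalence at these sorts also holds when they are given further parameters
of lower rank, provided that all the $X_i$, $Y_i$ and $P$ receive the same parameters
and the hypotheses hold at every parameter value.
\end{lemma}

\begin{proof}
Nothing depends on $E$ or $P$, so univalence there says that they are propositions.
Only $E$ and $P$ depend on $T$. Hence $t\asymp t'$ is a proposition, and it implies
$E(t,t)\simeq E(t,t')$, and so $t=t'$. As $T$ is a set, this gives univalence at $T$.

Let $b$ be an assignment to the variables of $X_i$, including any parameters. It
determines a Chu space $(X,Y,e):V_{m-i}(T)$. A sort depending on $X_i$ has exactly one
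variable of that sort. Putting the joker there fixes the preceding variables to be $b$,
because $\sum_{b'}(b'=b)$ is contractible. So $\Ext$ is $Y\to V_{m-i-1}(T)$, and
$\partial$ is the transpose of $e$, which is an embedding. The same applies to $Y_i$.
\end{proof}

\begin{lemma}\label{lem:em}
Let $T$ be a set, and $W$ a set of subsets of $T$ equipped with an abelian group
structure. For each $m\ge0$ there is a pointed union of components
$D_m(W)\subseteq V_m(T)$ that consists of biextensional elements and is a $K(W,m)$.
This space, its base point, and the isomorphism $\pi_mD_m(W)\cong W$ are natural in
isomorphisms of $(T,W)$. The Chu space $(D_m(W),D_m(W),+)$ is biextensional.
\end{lemma}

\begin{proof}
Put $D_0\df W$. Given $D_m$, let $G\subseteq\Map(D_m,D_m)$ consist of the translations
if $m=0$, and be the component of the identity if $m>0$. Evaluation at the base point
is an equivalence $G\to D_m$, with inverse $x\mapsto(x+-)$. For $m>0$ this holds
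because the pointed self-maps of a $K(W,m)$ form a set.

Consider the Chu space $C\df(G,D_m,\mathrm{ev})$, with values in
$D_m\subseteq V_m(T)$. Its first transpose is an embedding by construction. It is
equivalent to $(D_m,D_m,+)$, and $+$ is commutative up to homotopy, so its second
transpose is an embedding too. Let $D_{m+1}$ be the component of $C$, pointed at $C$.

A Chu space whose first transpose is an embedding amounts to a space $Y$ with a union
of components of $Y\to V_m(T)$. So a loop at $C$ is a self-equivalence $\psi$ of $D_m$
with the property that $G\circ\psi=G$, that is, an element of $G$. Thus
$\Omega D_{m+1}\simeq G\simeq D_m$. For $m=0$ this is an isomorphism of groups. Hence
$D_{m+1}$ is a $K(W,m+1)$; in particular it is essentially small, and we regard it as
an element of $\U$. The definitions of $G$, $C$ and the evaluation map involve no
choices, which gives naturality.
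\end{proof}

We shall use the classical isomorphisms
\begin{equation}\label{eq:thom}
 \pi_i\Map(Q,K(W,m))\cong H^{m-i}(Q;W)
\end{equation}
at any base point \cite{Thom}, and their analogue with local coefficients for sections
of a bundle of pointed Eilenberg--Mac\,Lane spaces.

\section{Non-invertible truncated equivalences}\label{sec:counter}

\begin{example}[Cup products]\label{ex:cup}
Let $p\ge1$ and $h\df2p$. We use the signature $\C_{h+1}$, of height $2p+2$. Take
$T\df\Q$ with its equality, and let $W\cong\Q$ be the group of singletons. Put
$D\df D_h(W)$ and $Q\df D\times K(\Q,p)$, and define
\[ e:Q\times Q\to D,\qquad e\big((a,x),(b,y)\big)\df a+b+x\smile y . \]

We claim that $(Q,Q,e)$ is biextensional. The ring $H^*(K(\Q,p);\Q)$ is free graded
commutative on one generator $\xi$ of degree $p$ \cite[\S15]{FHT}, and $D$ is
$(h-1)$-connected. So $H^*(Q;\Q)$ has basis $1,\xi$ in degrees below $h$. By
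\eqref{eq:thom}, the homotopy groups of $\Map(Q,D)$ in positive degrees are $\Q$ in
degrees $h$ and $p$, and zero otherwise. The same is true of $Q$. Each transpose of $e$
sends $q\in\pi_hQ$ to $q\cdot1$, and $q\in\pi_pQ$ to $\pm q\xi$. Since $Q$ is connected,
both transposes are embeddings.

By Lemmas~\ref{lem:chu} and~\ref{lem:em}, the Chu spaces $(D,D,+)$ and $(Q,Q,e)$ give
univalent structures $M$ and $N$. The first is the restriction of the second along the
inclusion $D\to Q$. We obtain $f:M\to N$ whose components are equivalences, except at
the sorts $X_0$ and $Y_0$ of rank $0$. There they are $D\to Q$, a map of connected
spaces with fiber $K(\Q,p-1)$. It is essentially injective and $(p-2)$-connected, but
not an equivalence.
\end{example}

\begin{example}[Structure on the diagonal]\label{ex:diagonal}
Let $m\ge1$. Take a sort $O$ of rank $0$ and a sort $A(u,v)$ of rank $1$, for $u,v:O$.
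Above these place the sorts of $\C_m$, with ranks raised by $2$. The sorts $T$ and $E$
receive the parameters $u,v:O$ and $a:A(u,v)$. The sorts $X_i,Y_i,P$ receive the
parameters $u:O$ and $a:A(u,u)$, and the variable $t$ of $P$ has sort $T(u,u,a)$. This
is a finite signature of height $m+3$. Every arrow carries a $(T,E)$-structure, and on
an endo-arrow this is extended to a $\C_m$-structure.

Let $B\simeq BS_3$ be the space of three-element sets, regarded as a component of the
space of $(T,E)$-structures. For $T:B$, let $W_T$ be the group of subsets of $T$ of even
size, under symmetric difference. The action on a fixed $W\df W_T$ gives an isomorphism
$S_3\cong\Aut(W)$. Let
\[ F\df\sum_{T:B}D_m(W_T), \]
a component of $\Str(\C_m)$. The projection $\pi:F\to B$ has a section $\sigma$ given by
the base points.

We claim that the space of self-equivalences of $F$ over $B$ is contractible.
Evaluation at the base point and the action on $H_m$ give a natural equivalence
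$\Aut(D_m(W_T))\simeq D_m(W_T)\times\Aut(W_T)$. The space in question is therefore
\[ \prod_{T:B}D_m(W_T)\ \times\ \prod_{T:B}\Aut(W_T). \]
The second factor is the center of $S_3$, which is trivial. The first has homotopy
groups $H^{m-i}(S_3;W)$ for $i\ge0$. The normal subgroup $C_3$ has no nonzero fixed
vector in $W$, and its order is invertible on $W$, so $H^*(C_3;W)=0$. The
Hochschild--Serre spectral sequence gives $H^*(S_3;W)=0$, proving the claim.

Now define two structures, with the higher sorts interpreted tautologically:
\[
 N:\ O\df\{*\},\ A(*,*)\df F;\qquad
 M:\ O\df\{0,1\},\ A(u,v)\df\begin{cases}F&u=v,\\B&u\ne v.\end{cases}
\]
Both are univalent above $A$, by Lemma~\ref{lem:chu}. Since $O$ is a set, the space
$\Ext$ at $A(u,v)$ is $\Str(\C_m)$ if $u=v$, and the space of $(T,E)$-structures
otherwise. The map $\partial$ is the inclusion of the component $F$ or $B$. So both
structures are univalent at $A$.

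An indiscernibility $u\asymp u'$ in $O$ consists of equivalences
\[ A(v,u)\simeq A(v,u'),\qquad A(u,v)\simeq A(u',v) \]
over $B$, for each $v:O$, and an equivalence $A(u,u)\simeq A(u',u')$ over $\Str(\C_m)$.
The last datum ranges over a contractible space, since both sides are the component
$F$. If $u=u'$, so do the others, by the claim. If $u\ne u'$, the case $v=u$ asks that
$F\simeq B$ over $B$, which is impossible. Hence $M$ and $N$ are univalent.

Let $f:M\to N$ collapse $O$, act by $\sigma$ on $A(u,v)$ for $u\ne v$, and act by
identities elsewhere. Its component of rank $0$ is split surjective, and those of rank
at least $2$ are equivalences. In rank $1$, the map $\sigma$ has fiber $K(W,m-1)$, so it
is $(m-2)$-connected but not an equivalence.
\end{example}

\begin{remark}\label{rem:span}
In Example~\ref{ex:diagonal}, let $R$ have $O\df\{0,1\}$ and $A(u,v)\df F$ for all $u,v$.
Collapsing $O$ gives $R\to N$, and applying $\pi$ off the diagonal gives $R\to M$. All
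components of both maps are split surjective. So in height $4$, two univalent
structures that are not equal can be joined by one of Makkai's spans, even with split
legs.
\end{remark}

\begin{example}[A sphere of dependencies]\label{ex:sphere}
Let $m\ge1$. Raise the ranks of $\C_m$ by $1$ and add a sort $O$ of rank $0$. For each
sort $L$ of $\C_m$, let $\hom(L,O)$ be the strict disjoint union of a point and the
sphere $S^m$, with precomposition acting trivially. This is a diagram signature of
height $m+2$ that is not finitary. A structure amounts to a space $O$ with a map
\[ O\times\Map(S^m,O)\to\Str(\C_m). \]

Take $T$ to be a point and $W\cong\mathbb Z/2$ its set of subsets. Then
$D\df D_m(W)$ is a component of $\Str(\C_m)$. Let $o$ be the empty $\C_m$-structure,
whose component is contractible. The space $\Map(S^m,D)$ has two components, each
equivalent to $D$; let $H$ be the one consisting of essential maps. Define $N$ by
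$O\df D$, sending $(x,\gamma)$ to $x$ if $\gamma\in H$, and to $o$ otherwise. Let $M$ be
its restriction along the base point $*\to D$. Thus $M$ takes only the value $o$.

Both structures are univalent above $O$, by Lemma~\ref{lem:chu}. Since $S^m$ is
connected, a map $S^m\to O+\mathbf 1$ that meets the joker is constant. So in $N$, the
extension $\partial a$ has the value $a$ at the pairs $(\text{joker},\gamma)$ with
$\gamma\in H$, and the value $o$ at all other pairs that mention the joker. Univalence
at $O$ therefore says that the inclusion of constant maps $D\to\Map(H,D)$ is an
embedding. This holds by (F3), as $H$ is $(m-1)$-connected and $D$ is an $m$-type. In
$M$, the map $\partial$ sends a point to a contractible component. So both structures
are univalent.

The morphism $M\to N$ is an equivalence in positive ranks. Its component $*\to D$ of
rank $0$ is essentially injective and $(m-2)$-connected, but not an equivalence.
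\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Adding empty ranks at the bottom or top of a signature changes neither its structures
nor their univalence. Suppose that the inequality for $k_r$ is violated, and recall
that $k_r\ge-1$.

For (a), we have $k_r\le m-2$ with $m\df n-r-2\ge1$. Use Example~\ref{ex:sphere}, with
$r$ empty ranks below it. For (b) with $r>0$, use Example~\ref{ex:diagonal} for the
same $m$, with $r-1$ empty ranks below it. For (c), and for (b) with $r=0$, we have
$k_r\le p-2$ with $p\df\lfloor(n-r)/2\rfloor-1\ge1$. Use Example~\ref{ex:cup}, with $r$
empty ranks below it, and one above it if $n-r$ is odd.

In each case the height is $n$, the components of rank $r$ are $k_r$-connected, and all
other components are split surjective. So we have a $\mathbf k$-equivalence, essentially
injective where required, that is not a levelwise equivalence. It cannot come from an
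identification.
\end{proof}

\part{Theory of truncated equivalences}

We first give a criterion for a map with a truncated splitting to be invertible. We
then estimate how much information is lost on restricting an extension along a
morphism, and combine the two.

\section{Truncated splittings of maps}

Call $\phi:A\to B$ \textbf{$k$-split} if it is equipped with an element of
$\prod_{b:B}\Vert\fib_\phi(b)\Vert_k$. A $k$-split map is $j$-split for $-1\le j\le k$,
and in particular surjective. Call $\phi$ \textbf{injective} if $\phi x=\phi y$ implies
$\Vert x=y\Vert_{-1}$. In this section $-1\le k<\infty$.

\begin{lemma}\label{lem:cancel}
Consider maps $A\xrightarrow{\phi}B\xrightarrow{g}C\xrightarrow{h}D$. If $\phi$ is
$k$-split, $g\phi$ is an embedding, and $hg$ is $(k+1)$-truncated, then $\phi$ is an
equivalence.
\end{lemma}

\begin{proof}
Fix $a:A$. Let $F\df\fib_g(g\phi a)$ and $w_0\df(\phi a,\refl):F$. For
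$w\equiv(b,q):F$ we construct a map $\fib_\phi(b)\to(w_0=w)$. By path induction we may
assume $b\equiv\phi a'$. Then $(a,\refl)$ and $(a',q)$ lie in the same fiber of the
embedding $g\phi$, so they are identified. Applying $\phi$ to the first components
gives $w_0=w$.

Since $\phi$ is $k$-split, we obtain $\prod_{w:F}\Vert w_0=w\Vert_k$. By
\cite[Theorem 7.3.12]{HoTT}, the type $\Vert w_0=w\Vert_k$ is equivalent to
$|w_0|=|w|$ in $\Vert F\Vert_{k+1}$. Hence $\Vert F\Vert_{k+1}$ is contractible. The
projection $F\to B$ factors through a fiber of $hg$, which is a $(k+1)$-type, and hence
through $\Vert F\Vert_{k+1}$. This gives a function
\begin{equation}\label{eq:cancel}
 (gb=g\phi a)\to(b=\phi a)
\end{equation}
for all $a$ and $b$.

For $b:B$, the type $\fib_{g\phi}(gb)$ is a proposition, and it is inhabited because
$\phi$ is surjective. So we have $s:B\to A$ with $g\phi(sb)=gb$ for all $b$. Then
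$\phi(sb)=b$ by \eqref{eq:cancel}, and $s(\phi a)=a$ because $g\phi$ is an embedding.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\phi:A\to B$ be $k$-split, and injective if $k\ge0$. Then we can construct a
surjection $z:Z\to A$ such that $\phi z$ is $k$-connected.
\end{lemma}

\begin{proof}
For $k=-1$ take the identity. Otherwise let $s$ be the splitting, and put
\[ Z\df\sum_{b:B}\ \sum_{w:\fib_\phi(b)}\big(|w|_k=s(b)\big), \]
with $z$ the projection to $A$. The fiber of $\phi z$ over $b$ is a fiber of
$\fib_\phi(b)\to\Vert\fib_\phi(b)\Vert_k$, so $\phi z$ is $k$-connected. In particular,
for each $a:A$ there merely exists $x:Z$ with $\phi(zx)=\phi a$. By injectivity, $z$ is
surjective.
\end{proof}

\section{Restriction along morphisms of signatures}

\subsection{Restriction of extensions}

Let $\alpha:\L\to\M$ be a morphism of functorial signatures of positive height. Let
$N\equiv(Y,N')$ be an $\M$-structure with $N'$ truncated, let $u:X\to Y\alpha$, and put
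$M\df(X,(\alpha'_u)^*N')$. For $K:\L_\bot$, let
\[ u^+:X+[K]\to(Y+[\alpha K])\alpha \]
be the sum of $u$ and the action $(L=K)\to(\alpha L=\alpha K)$ of $\alpha$ on
identifications. Since $u^+\iota\equiv\iota u$, the square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
\tStr(\M'_{Y+[\alpha K]}) \ar[r,"(\alpha'_{u^+})^*"] \ar[d,"(\M'_\iota)^*"'] &
\tStr(\L'_{X+[K]}) \ar[d,"(\L'_\iota)^*"]\\
\tStr(\M'_Y) \ar[r,"(\alpha'_u)^*"'] & \tStr(\L'_X)
\end{tikzcd}
\end{equation}
commutes strictly. On fibers it induces $\rho:\Ext_{\alpha K}(N)\to\Ext_K(M)$. The next
lemma refines \cite[Lemma 17.5]{ANST}.

\begin{lemma}\label{lem:natural}
We have $\rho\circ\partial\circ u_K=\partial$ as maps $X(K)\to\Ext_K(M)$.
\end{lemma}

\begin{proof}
Let $I$ be the type of pairs $(v,q)$ with $v:X+[K]\to Y\alpha$ and $q:v\iota=u$. By the
universal properties of sums and identification types, evaluating $v$ at the joker is
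an equivalence $I\simeq Y(\alpha K)$. Define $\Phi:I\to\Ext_K(M)$ by sending $(v,q)$ to
$(\alpha'_v)^*N'$, together with the image of $q$ under the function
$u_1\mapsto(\alpha'_{u_1})^*N'$. For $a:X(K)$, strict functoriality gives
\[
 \rho(\partial(u_Ka))=\Phi\big(\langle1,\widehat{u_Ka}\rangle\circ u^+,\refl\big),\qquad
 \partial a=\Phi\big(u\circ\langle1,\hat a\rangle,\refl\big).
\]
Both arguments of $\Phi$ send the joker to $u_Ka$, so they are identified in $I$.
\end{proof}

\subsection{Connected morphisms of signatures}

\begin{definition}
A morphism $\alpha:\L\to\M$ of finitary signatures is \textbf{$c$-connected} if every
$\L(r)\to\M(r)$ is $c$-connected. A \textbf{cover} is a $(-1)$-connected morphism. We
say that $\alpha$ is \textbf{$c$-connected on a cover} if we are given a cover
$\gamma:\K\to\L$ such that $\alpha\gamma$ is $c$-connected.
\end{definition}

\begin{lemma}\label{lem:derivative}
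Let $\alpha:\L\to\M$ be a $c$-connected morphism of finitary signatures of positive
height, and let $u:X\to Y\alpha$ be pointwise $c$-connected. Then $\alpha'_u$ is
$c$-connected.
\end{lemma}

\begin{proof}
By \eqref{eq:derivative}, the map $\L'_X(r)\to\L'_{Y\alpha}(r)$ is the total map, over
$\L(r+1)$, of a family of finite products of the maps $u_L$. It is $c$-connected by
(F1); mere finiteness suffices because connectedness is a proposition. Since $\alpha$
is an isomorphism on fanouts, $\L'_{Y\alpha}(r)\to\M'_Y(r)$ is a base change of
$\L(r+1)\to\M(r+1)$. So it too is $c$-connected, and hence so is the composite.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $\beta:\L\to\M$ be a $c$-connected morphism of finitary signatures of height
$m\le c+t+3$, where $c,t\ge-2$. Then $\beta^*:\tStr(\M)\to\tStr(\L)$ is $t$-truncated.
\end{lemma}

\begin{proof}
By induction on $m$, the case $m=0$ being trivial. For $m>0$, let $V$ be the type of
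$(m-2)$-types. Then $\beta^*$ is the composite
\[
 \sum_{Y:\M_\bot\to V}\tStr(\M'_Y)\longrightarrow
 \sum_{Y:\M_\bot\to V}\tStr(\L'_{Y\beta})\longrightarrow
 \sum_{X:\L_\bot\to V}\tStr(\L'_X).
\]
The first map is the total map of the $(\beta'_Y)^*$. These are $t$-truncated by
Lemma~\ref{lem:derivative} and the inductive hypothesis. The second is a base change of
$(\M_\bot\to V)\to(\L_\bot\to V)$. This is $t$-truncated by (F3), since $V$ is an
$(m-1)$-type and $m-1\le c+t+2$. Now use (F2).
\end{proof}

\section{Proof of the truncated univalence principle}\label{sec:proof}

The only properties of $\kappa$ needed for the inductive step are
\begin{equation}\label{eq:kappa}
 \kappa(n+1)-1\le\kappa(n)\le\kappa(n+1),\qquad n\le\kappa(n)+\kappa(n+1)+4 .
\end{equation}
The last follows from $\lfloor n/2\rfloor+\lfloor(n+1)/2\rfloor=n$.

\begin{proposition}\label{prop:step}
Let $\alpha:\L\to\M$ be a morphism of functorial signatures of height $n>0$. Let
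$M:\Str(\L)$ and $N:\Str(\M)$ be univalent, and let $f:M\to\alpha^*N$ be such that $f'$
is a levelwise equivalence. Write $u\df f_\bot$.
\begin{enumerate}
\item Each $u_K$ is injective. If it is $k$-split for some $k\ge\max(-1,n-3)$, it is an
equivalence.
\item Suppose that $\alpha$ is a morphism of finitary signatures that is
$\kappa(n+1)$-connected on a cover. If every $u_K$ is $\kappa(n)$-split, then every
$u_K$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:levelwise} applied to $f'$, we may assume $M'\equiv(\alpha'_u)^*N'$. Put
\[ g\df\rho\circ\partial:N_\bot(\alpha K)\to\Ext_K(M). \]
By Lemma~\ref{lem:natural} and the univalence of $M$, the composite $gu_K$ is an
embedding.

(1) It follows that $u_K$ is injective. The domain and codomain of $g$ are
$(n-2)$-types, so $g$ is $(n-2)$-truncated. Apply Lemma~\ref{lem:cancel} with
$k=\max(-1,n-3)$ and $h$ the identity.

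(2) Let $\gamma:\K\to\L$ be the given cover. By (1) and Lemma~\ref{lem:cover}, there is
a pointwise surjection $z:Z\to M_\bot$ such that $uz$ is pointwise
$\kappa(n)$-connected. We use the same letters for the restrictions of these maps along
$\gamma$. Form the $\K$-structure $R\df(Z\gamma,(\gamma'_z)^*M')$. It need not be
univalent, but $R'$ is truncated.

Being an equivalence is a proposition, and $\gamma$ is surjective on sorts, so we may
assume $K\equiv\gamma J$. Let $h:\Ext_K(M)\to\Ext_J(R)$ be the restriction map for
$(\gamma,z)$. Then $h\rho$ is the map on fibers induced by pasting two squares of the
form \eqref{eq:square}. The horizontal maps of the pasted square are the pullbacks
along
\[ (\alpha\gamma)'_{u^+z^+}\qquad\text{and}\qquad(\alpha\gamma)'_{uz}. \]

Put $c\df\kappa(n+1)-1$ and $t\df\kappa(n)+1$. The map $u^+z^+$ is homotopic to the sum
of $uz$ and the action of $\alpha\gamma$ on identifications. The first summand is
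pointwise $c$-connected because $c\le\kappa(n)$. The second is pointwise $c$-connected
by (F1), because $\alpha\gamma$ is $(c+1)$-connected. By Lemma~\ref{lem:derivative},
both displayed morphisms of signatures are $c$-connected. Their height is $n-1$, which
is at most $c+t+3$ by \eqref{eq:kappa}. So both pullbacks are $t$-truncated, by
Lemma~\ref{lem:restrict}, and $h\rho$ is $t$-truncated by (F2).

Since $N$ is univalent, its map $\partial$ is an embedding. Thus $hg=h\rho\partial$ is
$(\kappa(n)+1)$-truncated, and Lemma~\ref{lem:cancel} shows that $u_K$ is an
equivalence.
\end{proof}

\begin{proposition}\label{prop:relative}
Let $\alpha:\L\to\M$ be a morphism of functorial signatures of height $n$, let $M$ and
$N$ be univalent, and let $f:M\to\alpha^*N$. Each of the following conditions implies
that $f$ is a levelwise equivalence.
\begin{enumerate}
\item For each $r$, the components of rank $r$ are $\max(-1,n-r-3)$-split.
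\item The morphism $\alpha$ is a morphism of finitary signatures that is
$\kappa(n+1)$-connected on a cover. For each $r$, the components of rank $r$ are
$\kappa(n-r)$-split, and injective if $r\le n-4$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ there is nothing to prove. Let $n>0$ and
$u\df f_\bot$. By Proposition~\ref{prop:step}, it suffices to show that
$f':M'\to(\alpha'_u)^*N'$ is a levelwise equivalence. Both $M'$ and $N'$ are univalent,
and the conditions on components pass to $f'$. This settles (1).

For (2) we must also show that $\alpha'_u$ is $\kappa(n)$-connected on a cover. Let
$\gamma:\K\to\L$ be the given cover. If $\kappa(n)\ge0$, then $n\ge4$, so $u$ is
pointwise injective. Hence Lemma~\ref{lem:cover} gives a pointwise surjection
$z:Z\to M_\bot$ with $uz$ pointwise $\kappa(n)$-connected. By
Lemma~\ref{lem:derivative}, the morphism $\gamma'_z:\K'_{Z\gamma}\to\L'_{M_\bot}$ is a
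cover. By the same lemma and $\kappa(n)\le\kappa(n+1)$, the composite
$\alpha'_u\gamma'_z\equiv(\alpha\gamma)'_{uz}$ is $\kappa(n)$-connected. The inductive
hypothesis now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $M$ and $N$ are univalent, we may replace $\asymp$ by $=$ throughout. The data of
a $\mathbf k$-equivalence on $f:M\to N$ then make each component of rank $r$ a
$k_r$-split map, and essential injectivity becomes injectivity.

In each case these data imply that $f$ is a levelwise equivalence. For (a) and (c),
apply Proposition~\ref{prop:relative}(1) and (2) respectively, with $\alpha$ and its
cover the identity. For (b), Proposition~\ref{prop:relative}(1), applied to $f'$ over
$\L'_{f_\bot}$, shows that $f'$ is a levelwise equivalence. Then apply
Proposition~\ref{prop:step}(2) with $\alpha$ the identity.

Conversely, if $f$ is a levelwise equivalence, all fibers of its components are
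contractible. So the type of such data on $f$ is contractible, with or without the
injectivity condition. This type is therefore equivalent to the proposition that $f$
is a levelwise equivalence. Summing over $f$ and using \eqref{eq:levelwise} gives the
required equivalence, and it sends $\refl$ to the identity.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine all the profiles for which the
univalence principle holds in each height. The bound of half the dimension comes from
using both univalence hypotheses together: the source contains everything that its
contexts detect, and everything in the target is detected by some context. Both side
conditions of Theorem~\ref{thm:main}(c) are needed, finitarity by
Example~\ref{ex:sphere} and essential injectivity by Example~\ref{ex:diagonal}.

We leave the following questions open.
\begin{itemize}
\item Example~\ref{ex:diagonal} relies on the repeated variable in $A(u,u)$. Can
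essential injectivity be dropped from Theorem~\ref{thm:main}(c) for signatures without
such repetitions, such as the semisimplicial ones?
\item Can the admissible profiles for an individual finite signature be read off from
its inverse category?
\item Can the examples of Section~\ref{sec:counter} be carried out constructively
inside type theory?
\end{itemize}

\end{document}
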